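\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\bs}{\mathbf s}
\newcommand{\1}{\mathbf 1}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Long memory generated by nonlinearity:\\ anomalous exponents and new self-similar limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the bilinear equation $X_t=\zeta_t+\sum_{j,k\ge1}c_{j,k}\zeta_{t-j}X_{t-j-k}$ with nonnegative coefficients that are asymptotically homogeneous of degree $-3/2$. Its solution is a projective moving average in which every Volterra term has Hurst exponent $1/2$. We prove that the solution itself has long memory, with a parameter $d$ that solves a Mellin equation and varies with the strength of the feedback. Under an explicit condition, compatible with every $d\in(0,1/2)$, and for all innovations with more than two moments, the partial sums converge to a new self-similar process. This process is conditionally Gaussian given the Brownian limit of the innovations, and is orthogonal to every Wiener chaos of that Brownian motion. It has mixing increments and finite variance, but its high moments are infinite.
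\end{abstract}

\section{Introduction}

A stationary sequence $\{X_t,\,t\in\Z\}$ has \emph{long memory with parameter} $d\in(0,1/2)$ if
\begin{equation}\label{LM}
\gamma(h):={\rm Cov}(X_0,X_h)\ \sim\ \kappa h^{2d-1},\qquad h\to\infty,
\end{equation}
for some $\kappa>0$. The standard example is a moving average $\sum_{j\ge0}b_j\zeta_{t-j}$ of standardized i.i.d.\ innovations with $b_j\sim{\rm const}\cdot j^{d-1}$. Its partial sums $S_n=X_1+\dots+X_n$, divided by $n^H$ with $H=d+1/2$, converge to fractional Brownian motion \cite{Dav}.

Many nonlinear models also satisfy (\ref{LM}); see the survey \cite{DHHS}. They include functions of Gaussian and linear processes \cite{DM,Taq,Sur}, Volterra processes of finite order \cite{BT14,BT15}, the LARCH model and its nonlinear version \cite{GRS,DGS}, and the bilinear models of \cite{GS}. In these examples $d$ is read off from the rate of decay of the coefficients or of the input covariance, and the known long memory limits are Wiener--It\^o integrals of finite order.

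Grublyt\.e and Surgailis \cite{GrS} introduced the wide class of \emph{projective moving averages}
\begin{equation}\label{pma}
X_t=\sum_{u\le t}g_{u,t}\,\zeta_u,\qquad g_{u,t}=g_{t-u}(\zeta_{u+1},\dots,\zeta_t).
\end{equation}
In their final remark they suggested that memory in this class arises in another way than in the fractionally integrated processes of \cite{WS}. In their limit theorems, however, $d$ is still inherited from the coefficients and the limit is still fractional Brownian motion. This raises two questions. Can nonlinearity itself create long memory? If it can, what replaces fractional Brownian motion?

The present paper answers both questions for the equation
\begin{equation}\label{eq}
X_t=\zeta_t+\sum_{j\ge1}\zeta_{t-j}\sum_{k\ge1}c_{j,k}X_{t-j-k},
\end{equation}
an infinite order version of the bilinear model of Granger and Andersen \cite{GA}. The simplest case of our results is
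\begin{equation}\label{basic}
c_{j,k}=\beta\,(j+k)^{-3/2},\qquad \beta>0 .
\end{equation}
Here a causal solution with finite variance exists if and only if $\beta\le\beta_c:=(2\pi+4)^{-1/2}\approx0.312$. For every $\beta<\beta_c$ it satisfies (\ref{LM}), where $d\in(0,1/4)$ solves
\begin{equation}\label{dbeta}
\frac{2\pi}{\sin 2\pi d}+\frac{4\pi(1-4d)}{\sin4\pi d}=\frac1{\beta^2}.
\end{equation}
Thus the memory parameter changes with the size of the coefficients while their rate of decay stays fixed. If $d\le1/6$, which covers all $\beta\le0.287$, then $n^{-H}S_{[n\tau]}$ converges to a process $\sqrt\kappa\,Z(\tau)$ whose law is the same for all innovations with more than two moments. The process $Z$ has heavy tails, so it is not a finite sum of Wiener--It\^o integrals with respect to any Gaussian noise. A two-parameter version of (\ref{basic}) gives such limits for every $H\in(1/2,1)$.

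The mechanism is as follows. The degree $-3/2$ puts the quadratic Volterra term of $X_t$ on the border between short and long memory. All higher terms are on that border too, and the exponent $H>1/2$ appears only when infinitely many of them are added. Chaos expansions therefore cannot identify the limit term by term. We use instead the representation (\ref{pma}), which makes $S_n$ a backward martingale. Its conditional variance resembles the total mass of a multiplicative cascade. Although $S_n$ is sensitive to the fine details of the innovations, we show that its conditional variance is asymptotically a functional of their Brownian limit. The main difficulty is to exclude concentration of this cascade, under a condition that does not involve the law of the innovations.

The paper is arranged as follows. Sec.~2 constructs the solution of (\ref{eq}). Sec.~3 finds its covariance asymptotics (Theorem \ref{cov}). Sec.~4 proves the moment bound for conditional variances. Sec.~5 contains the main result, Theorem \ref{main}, and Sec.~6 describes the limit. Sec.~7 treats (\ref{basic}) and its two-parameter version.

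Several earlier results and ideas are close to ours. Bai and Taqqu \cite{BT16} studied a single polynomial form at the borderline exponent and obtained Brownian motion under the normalization $(n\log n)^{1/2}$. Exponents that depend on a coupling constant occur in the scale invariant heat equation of Mueller and Tribe \cite{MT}. Conditionally Gaussian limits with a cascade as variance are known for complex multiplicative chaos \cite{LRV}; Lacoin \cite{Lac} derives them from quadratic variations, and our last step is a version of an argument of Jacod \cite{Jac}. Our condition (\ref{ent}) plays the part of the Kahane--Peyri\`ere condition \cite{KP}. The use of hypercontractivity with exponent close to 2 is taken from Caravenna et al.~\cite{CSZ}; see \cite{KLM} for other inequalities comparing general variables with Gaussian ones.

We do not claim that (\ref{ent}) is necessary. In particular, for (\ref{basic}) the limit law remains open when $1/6<d<1/4$. We also leave open the case of coefficients of both signs.

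\section{Bilinear equations and their Volterra series}

Let $\{\zeta_t,\,t\in\Z\}$ be i.i.d.\ with $\E\zeta_0=0$, $\E\zeta_0^2=1$. For $I\subset\Z$, let $\E_I$ be the conditional expectation given $\{\zeta_t,\,t\in I\}$. We write $\|\cdot\|_p$ for the $L^p$ norm, and $C$ for constants that may change from line to line. Throughout the paper we assume that
\begin{equation}\label{A}
c_{j,k}\ge0,\qquad c_{j,k}=a(j,k)+O\big((j+k)^{-3/2-\eta}\big),\qquad
a(x,y)=\frac{a_0\big(x/(x+y)\big)}{(x+y)^{3/2}},
\end{equation}
where $a_0$ is a positive Lipschitz function on $[0,1]$ and $\eta>0$. We may take $\eta\le1/10$. We put $c_{j,k}=0$ unless $j,k\ge1$, and $a(x,y)=0$ unless $x,y>0$.

\begin{definition}
A \emph{solution} of (\ref{eq}) is a sequence $\{X_t\}$ with $\sup_t\E X_t^2<\infty$ such that $X_t$ is a function of $\{\zeta_s,\,s\le t\}$ and (\ref{eq}) holds with convergence in mean square.
\end{definition}

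For a summable $f:\Z\to\R$ vanishing at all large $t$, put
\[
X(f):=\sum_tf(t)X_t,\qquad D_sf(u):=\sum_tf(t)\,c_{t-s,s-u}.
\]
For $\bs=(s_1,\dots,s_m)$ put $|\bs|:=m$, $\zeta^\bs:=\zeta_{s_1}\cdots\zeta_{s_m}$ and $f_\bs:=D_{s_m}\cdots D_{s_1}f$. The empty sequence is allowed, with $\zeta^\emptyset=1$ and $f_\emptyset=f$. Note that $f_\bs(u)=0$ unless $s_1>\dots>s_m>u$. Second moments are governed by the operator
\[
Kw(h):=\sum_{l\in\Z}K(h,l)w(l),\qquad K(h,l):=\sum_{j,k}c_{j,k}\,c_{j+h,k-l}.
\]
Indeed, writing $[f,g]_w:=\sum_{t,t'}f(t)g(t')w(t'-t)$, we have for $f,g,w\ge0$
\begin{equation}\label{iso}
\sum_s[D_sf,D_sg]_w=[f,g]_{Kw}.
\end{equation}
Let $\delta_0:=\1_{\{0\}}$ and $\gamma:=\sum_{m\ge0}K^m\delta_0$, so that $\gamma=\delta_0+K\gamma$.

\begin{proposition}\label{volt}
Equation (\ref{eq}) has a solution if and only if $\gamma(0)<\infty$. The solution is unique. It is a projective moving average with zero mean and covariance $\gamma$, and
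\begin{equation}\label{G}
X(f)=\sum_u\zeta_u\,G_u(f),\qquad G_u(f):=\sum_\bs f_\bs(u)\,\zeta^\bs .
\end{equation}
\end{proposition}

\begin{proof}
A solution has zero mean. The sequence $\E_{[v,\infty)}X_t$ vanishes for $t<v$ and satisfies (\ref{eq}) for $t\ge v$. Finitely many substitutions give $\E_{[v,\infty)}X_t=\sum_{u\ge v}\zeta_uG_u(\1_{\{t\}})$. Letting $v\to-\infty$ we obtain (\ref{G}) and uniqueness. The products $\zeta^\bs\zeta_u$ are orthonormal, so by (\ref{iso}) the terms with $|\bs|=m$ form a sequence with covariance $K^m\delta_0$. Hence $X$ has covariance $\gamma$. Conversely, if $\gamma(0)<\infty$, the series converges in mean square, and grouping its terms by the value of $s_1$ gives (\ref{eq}).
\end{proof}

The continuous counterpart of $K$ and its Mellin transform are
\begin{equation}\label{M}
\KK(x,y):=\iint a(u,v)\,a(u+x,v-y)\,du\,dv,\qquad
M(\theta):=\int_\R\KK(1,y)\,|y|^{2\theta-1}dy,
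\end{equation}
where $0<\theta<1/2$. The function $\KK$ is positive, even, and homogeneous of degree $-1$. Put $w_\theta(h):=(1+|h|)^{2\theta-1}$.

\begin{lemma}\label{kernel}
We have $K(h,l)\asymp(1+|h|+|l|)^{-1}$, and
\begin{equation}\label{KK}
|K(h,l)-\KK(x,y)|\le C(|h|+|l|)^{-1-\eta}
\end{equation}
if $|x-h|\le1$, $|y-l|\le1$ and $|h|+|l|\ge4$. The function $M$ is smooth and strictly log-convex on $(0,1/2)$ and tends to infinity at both ends. Moreover,
\begin{equation}\label{Kw}
Kw_\theta(h)=\big(M(\theta)+O(|h|^{-\min(\eta,2\theta)})\big)\,w_\theta(h),\qquad |h|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Replacing $a$ by $\tilde c(x,y):=c_{\lceil x\rceil,\lceil y\rceil}$ in the definition of $\KK(h,l)$ gives $K(h,l)$. On $\R^2$ we have $a(z)+\tilde c(z)\le C|z|^{-3/2}$ and $|a(z)-\tilde c(z)|\le C|z|^{-3/2-\eta}$. The convolution of these two bounds is $C|z|^{-1-\eta}$, which proves (\ref{KK}) for $(x,y)=(h,l)$.

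The general case follows by homogeneity once $\KK$ is shown to be $\frac1{10}$-H\"older near the unit circle. Let $|z|=1$, $|z'|\le1/4$ and $\Delta:=a(\cdot+z')-a$. Treating separately a disc of radius $2|z'|$ at the origin, strips of width $|z'|$ along the axes, and the rest, we get $\int|\Delta|\le C|z'|^{1/2}$. On $\{|v|>1/2\}$ the function $a(v)$ is bounded. On $\{|v|\le1/2\}$ it lies in $L^{5/4}$ and $\Delta(v+z)$ is bounded. By H\"older's inequality, $\int a(v)|\Delta(v+z)|\,dv\le C|z'|^{1/10}$, as required.

It follows that $\KK(1,y)\asymp(1+|y|)^{-1}$, which gives the properties of $M$. Since $c_{j,k}>0$ for large $j+k$, all $K(h,l)$ are positive, and the two-sided bound on $K$ follows. Finally, (\ref{Kw}) follows from (\ref{KK}) and the integrability of $w_\theta(\lceil y\rceil)-|y|^{2\theta-1}$.
\end{proof}

In particular $Kw_\theta\le C_\theta w_\theta$ for all $\theta\in(0,1/2)$. This has two consequences. First, a solution exists after multiplying the $c_{j,k}$ by a small enough constant. Second, for fixed $m$ and every $\theta>0$,
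\begin{equation}\label{finite}
[\1_{[1,n]},\1_{[1,n]}]_{K^m\delta_0}=O(n^{1+2\theta}),
\end{equation}
so that no single Volterra term has Hurst exponent above $1/2$.

\section{Long memory}

Our standing assumption from now on, except in Theorem \ref{cov}(ii) and Sec.~7, is
\begin{equation}\label{S}
\text{equation (\ref{eq}) has a solution, and }\ \min M<1 .
\end{equation}
Then $M(\theta)=1$ has two roots. We let $d$ be the \emph{smaller} root, so that $M'(d)<0$, and put $H:=d+1/2$. The weights in the next lemma will be needed in Sec.~4.

\begin{lemma}\label{lyap}
There is $\lambda_0>1$ with the following property. Let $1\le\lambda_{j,k}\le\lambda_0$, let $\lambda_{j,k}\to\lambda_\infty$ as $\min(j,k)\to\infty$, and put $K_\lambda(h,l):=\sum_{j,k}\lambda_{j,k}c_{j,k}c_{j+h,k-l}$. If $\lambda_\infty M(\theta)<1$, then for some $\rho<1$
\[
K_\lambda^mw_\theta\le C\rho^mw_\theta,\qquad m\ge0 .
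\]
\end{lemma}

\begin{proof}
Write $w=w_\theta$. For fixed $R$, the terms with $\min(j,k)\le R$ contribute $O((|h|+|l|)^{-3/2})$ to $K(h,l)$. Hence $K_\lambda w(h)/w(h)\to\lambda_\infty M(\theta)$, and $K_\lambda w\le\rho_1w$ outside a finite set $F\ni0$, for some $\rho_1<1$.

Suppose that $g:=\sum_mK_\lambda^m\delta_0$ is finite everywhere. Choose $C$ with $g\le Cw$ on $F$. By induction all partial sums of $g$ are at most $Cw$ on $\Z$, so $g\le Cw$. Since $K_\lambda\delta_0>0$, we also have $K_\lambda w\le\rho_1w+CK_\lambda\delta_0$ on $\Z$. Applying $K_\lambda^m$ and summing over $m$ gives
\[
w\le v:=\sum_{m\ge0}K_\lambda^mw\le C(w+g)\le Cw .
\]
Therefore $K_\lambda v=v-w\le\rho v$ with $\rho<1$, which gives the assertion.

For $\lambda\equiv1$ we have $g=\gamma<\infty$. So $K^m\delta_0\le C\rho_0^mw_{\theta_0}$ with $\rho_0<1$, where $\theta_0$ minimizes $M$. If $1<\lambda_0<1/\rho_0$, then $g$ is finite for all admissible weights.
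\end{proof}

\begin{theorem}\label{cov}
(i) Under (\ref{S}), $\gamma(h)\sim\kappa h^{2d-1}$ as $h\to\infty$, where $0<\kappa<\infty$.

\noindent (ii) If $\min M>1$, then (\ref{eq}) has no solution.
\end{theorem}

\begin{proof}
Put $\tilde\gamma(x):=\gamma(\lceil|x|\rceil)$.

(i) Fix $\theta\in(d,d+\eta/2)$ with $M(\theta)<1$. By Lemma \ref{lyap}, $\gamma\le Cw_\theta$. Define $r$ by
\[
\tilde\gamma(x)=\int_\R\KK(1,y)\,\tilde\gamma(xy)\,dy+r(x),\qquad x>0 .
\]
From $\gamma=\delta_0+K\gamma$ and (\ref{KK}) we get $|r(x)|\le C(x^{2\theta-1-\eta}+x^{-1})$ for $x\ge4$. For $x<4$ we have $|r(x)|\le C(1+|\log x|)$.

Let $\xi:=-\log|Y|$, where $Y$ has the probability density $\KK(1,y)|y|^{2d-1}$. Then $\E\xi=-M'(d)/2>0$. The functions $\psi(v):=e^{(1-2d)v}\tilde\gamma(e^v)$ and $z(v):=e^{(1-2d)v}r(e^v)$ satisfy
\[
\psi(v)=\E\psi(v-\xi)+z(v),\qquad v\in\R .
\]
The function $z$ is a.e.\ continuous and exponentially small at $\pm\infty$, hence directly Riemann integrable. Since $\psi(v)\le Ce^{2(\theta-d)v}$ on $\R$, the remainder after $m$ iterations of this equation is at most $CM(\theta)^me^{2(\theta-d)v}\to0$. So $\psi$ is the convolution of $z$ with the renewal measure of $\xi$. By the key renewal theorem on the line (\cite{Fel}, XI.1 and XI.9), $\psi(v)\to\kappa:=\int z/\E\xi$ as $v\to\infty$.

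It remains to show that $\kappa>0$. Let $w:=w_d+w_{\theta'}$ with $\theta'<d$ close to $d$. Since $M(\theta')>1$, (\ref{Kw}) shows that $Kw\ge w$ and $Kw_\theta<w_\theta$ outside a finite set $F\ni0$. Choose $\epsilon>0$ with $\epsilon w\le\gamma$ on $F$. Suppose that $A:=\sup(\epsilon w-\gamma)/w_\theta$ is positive. As $w/w_\theta\to0$, the supremum is attained at some $h\notin F$. At this point
\[
Aw_\theta=\epsilon w-\gamma\le K(\epsilon w-\gamma)\le AKw_\theta<Aw_\theta,
\]
which is impossible. Hence $\gamma\ge\epsilon w_d$.

(ii) Suppose that $\gamma$ is finite. Let $M_R(\theta)$, $\theta\in\R$, be the integral defining $M(\theta)$ restricted to $1/R<|y|<R$. The compact sets $\{M_R\le1\}$ decrease to the empty set, so $\min M_R>1$ for some $R$. Let $\theta$ be the minimizer and $\psi(v):=e^{(1-2\theta)v}\tilde\gamma(e^v)$. By (\ref{KK}) there are $A>1$ and $v_0>\log R$ such that
\[
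\psi(v)\ge A\,\E\psi(v+\xi),\qquad v\ge v_0,
\]
where now $|\xi|\le\log R$, and $\E\xi=0$ because $M_R'(\theta)=0$. Also $\log\psi(v)\ge-C(1+v)$ for $v\ge0$, since $\gamma(h)\ge K(h,0)$. Start a random walk with steps $\xi$ at $v_0$, and let $T$ be its first time below $v_0$. Jensen's inequality and optional stopping give
\[
\log\psi(v_0)\ge\E[T\wedge m]\log A-C(1+v_0),\qquad m\ge1 .
\]
This is a contradiction, because $\E T=\infty$ for a centered walk.
\end{proof}

\begin{remark}
The partial sums are noise sensitive in the sense of \cite{BKS}. Resample each innovation independently with probability $1-r\in(0,1)$, and let $X'$ be the new solution. Then $\E X_0X'_h=r\sum_m r^mK^m\delta_0(h)$. Theorem \ref{cov} for the coefficients $\sqrt r\,c_{j,k}$ gives ${\rm Corr}(S_n,S_n')\sim Cn^{-2(d-d_r)}$, where $d_r<d$ solves $rM(d_r)=1$.
\end{remark}

\section{Conditional variances}

By (\ref{G}), $X(f)$ is a backward martingale with conditional variance $\sum_uG_u(f)^2$. In this section we show that this sum is not concentrated on short intervals. In Secs.~4--6 we assume, in addition to (\ref{S}), that
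\begin{equation}\label{ent}
M'(d)<-4
\end{equation}
and that
\begin{equation}\label{mom}
\E|\zeta_0|^{2+\delta}<\infty\quad\text{for some }\delta>0 .
\end{equation}

A \emph{path} of length $m\ge0$ is a sequence of integers $t_0>s_1>t_1>\dots>s_m>t_m$. Its weight is $\prod_{i=1}^mc_{j_i,k_i}$, where $j_i:=t_{i-1}-s_i$ and $k_i:=s_i-t_i$. Thus $f_\bs(u)$ is the sum of $f(t_0)$ times the weight, over all paths with the given $\bs$ and with $t_m=u$.

Consider pairs of paths that start in $[1,n]$ and have the same $\bs$ and the same endpoint $u$. Let $\nu_n$ give each pair the mass $n^{-2H}$ times the product of the two weights. The mass of all pairs with given $(\bs,u)$ is $n^{-2H}(\1_{[1,n]})_\bs(u)^2$, and the total mass is $n^{-2H}\E S_n^2\le C$. The symbols $t_i,j_i,k_i$ will refer to the first path of the pair.

\begin{lemma}\label{paths}
(i) $\nu_n(u=v)\le C/n$ for all $v\in\Z$, and $\nu_n(|\bs|\le m)\to0$ for each fixed $m$.

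\noindent (ii) Let $\lambda_{j,k}$ be as in Lemma \ref{lyap}, let $0<\alpha<1-2d$ and $\lambda_\infty M(d+\alpha/2)<1$. Then for some $\rho<1$
\[
\int_{|\bs|\ge m}(t_{m-1}-u)^\alpha\prod_{i=1}^m\lambda_{j_i,k_i}\,d\nu_n\le C\rho^mn^\alpha,\qquad m\ge1 .
\]

\noindent (iii) There are $\alpha>0$ and $\rho<1$ such that, for all $T\ge1$, $m\ge1$ and $v\in\Z$,
\[
\nu_n(u\le-Tn)\le CT^{-\alpha},\qquad \nu_n(|\bs|\ge m,\ u\le v<s_m)\le C\rho^m .
\]
\end{lemma}

\begin{proof}
(i) By stationarity and positivity of the coefficients, $\E G_v(\1_{[1,n]})^2\le\E G_{v+i}(\1_{[1,2n]})^2$ for $0\le i<n$. The sum of the right sides is at most $\E S_{2n}^2\le Cn^{2H}$. The second statement follows from (\ref{finite}).

(ii) We have $(t_{m-1}-u)^\alpha\le\sum_{i=m}^{|\bs|}(j_i+k_i)^\alpha$. Let $K^{(\alpha)}$ be defined like $K_\lambda$, with weights $(j+k)^\alpha$. Then $K^{(\alpha)}(h,l)\le C(1+|h|+|l|)^{\alpha-1}$, so Theorem \ref{cov} gives $K^{(\alpha)}\gamma\le Cw_{d+\alpha/2}$. Summing over all continuations of a pair after step $i$ produces the function $\gamma$. Hence the $i$th term contributes at most
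\[
Cn^{-2H}\,[\1_{[1,n]},\1_{[1,n]}]_{K_\lambda^{i-1}K^{(\alpha)}\gamma}\le C\rho^in^\alpha,
\]
by Lemma \ref{lyap}. Now sum over $i\ge m$.

(iii) Use (ii) with $\lambda\equiv1$ and a small $\alpha$. The case $m=1$ gives the first bound. For the second, (i) and (ii) bound the parts with $v+1-u\le\epsilon n$ and $v+1-u>\epsilon n$ by $C\epsilon$ and $C\rho^m\epsilon^{-\alpha}$, respectively. Take $\epsilon=\rho^{m/2}$ and rename $\rho$.
\end{proof}

The next inequality is of hypercontractive type. Its point is that the Gaussian constant $2q-1$ is almost attained, for any law of the innovations, in the direction of their sum.

\begin{lemma}\label{hyper}
For every $\epsilon>0$ there are $\ell\ge1$, $C_0<\infty$ and $q_0>1$ with the following property. Let $W$ be a multilinear polynomial in $\zeta_1,\dots,\zeta_\ell$ with zero mean and coefficients in a real Hilbert space, and let $x$ be a vector of that space. Put $\xi:=\ell^{-1/2}(\zeta_1+\dots+\zeta_\ell)$ and $W^\perp:=W-\xi\,\E[\xi W]$. Then for $1<q<q_0$
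\[
\|x+W\|_{2q}^2\le|x|^2+\big(1+(2+\epsilon)(q-1)\big)\|W\|_2^2+C_0(q-1)\|W^\perp\|_2^2 .
\]
\end{lemma}

\begin{proof}
Fix $p\in(2,2+\delta)$ and $1<q_1<\min(2,p/2)$. We may assume that $\|W\|_2=1$. Put
\[
\sigma^2:=|x|^2+1,\qquad U:=\frac{2(x,W)+|W|^2-1}{\sigma^2},\qquad
\Phi_q(u):=\frac{(1+u)^q-1-qu}{q(q-1)},
\]
and $\Phi_1(u):=(1+u)\log(1+u)-u$. Then $U\ge-1$, $\E U=0$, and
\begin{equation}\label{Phi}
\|x+W\|_{2q}^2=\sigma^2\big(1+q(q-1)\E\Phi_q(U)\big)^{1/q}\le\sigma^2+(q-1)\,\sigma^2\E\Phi_q(U).
\end{equation}
For $1\le q\le q_1$ we have $0\le\Phi_q(u)\le C\min(u^2,|u|^{q_1})$. We use the exponent 2 for the part $2(x,W)/\sigma^2$ of $U$, and the exponent $q_1$ for the rest. This gives, uniformly in $x$,
\begin{equation}\label{dom}
\sigma^2\Phi_q(U)\le C(1+|W|^{2q_1}).
\end{equation}

We claim that there is $\delta_1>0$ such that $\sigma^2\E\Phi_q(U)\le2+\epsilon$ whenever $q<1+\delta_1$ and $\|W-Ny\|_p<\delta_1$ for a unit vector $y$ and a standard normal variable $N$. Here $W$ may be any centered random vector with $\|W\|_2=1$. If the claim fails, take counterexamples with $\delta_1\to0$. Along a subsequence, $\sigma$ converges in $[1,\infty]$ and $(x,y)/\sigma\to r\in[-1,1]$. By (\ref{dom}) the variables $\sigma^2\Phi_q(U)$ are uniformly integrable. If $\sigma\to\infty$, they converge in law to $2r^2N^2$, whose mean is at most 2. Otherwise their means converge to $\E[g(N)^2\log(g(N)^2/\E g(N)^2)]$, where $g(t)=|x'+ty'|$ with $x',y'\in\R^2$ and $|y'|=1$. By the logarithmic Sobolev inequality \cite{Gro}, this is at most $2\E g'(N)^2\le2$. Both cases give a contradiction.

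By the central limit theorem and Rosenthal's inequality, we can fix $\ell$ and a coupling with $\|\xi-N\|_p<\delta_1/2$. Multilinear polynomials in $\ell$ variables satisfy $\|\cdot\|_p\le C_\ell\|\cdot\|_2$, and $|\E[\xi W]|^2=1-\|W^\perp\|_2^2$. So there is $\delta_2>0$ such that the claim applies whenever $\|W^\perp\|_2<\delta_2$. If $\|W^\perp\|_2\ge\delta_2$, then (\ref{dom}) gives $\sigma^2\E\Phi_q(U)\le C_0\|W^\perp\|_2^2$ for a suitable $C_0$. The lemma now follows from (\ref{Phi}).
\end{proof}

\begin{proposition}\label{spread}
There are $q\in(1,2)$ and $\eta_1>0$ with the following property. If $|f|\le\1_{[1,n]}$ and $\Z$ is partitioned into intervals $J$ of at most $L_0\le n$ points each, then
\[
\sum_J\E\Big(n^{-2H}\sum_{v\in J}G_v(f)^2\Big)^q\le C(L_0/n)^{\eta_1}.
\]
\end{proposition}

\begin{proof}
By (\ref{ent}) we can fix $\epsilon\in(0,1)$ with $2+\epsilon+(1-\epsilon)M'(d)/2<0$. Take $\ell,C_0,q_0$ from Lemma \ref{hyper}, and put
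\[
\varrho:=1+(2+\epsilon)(q-1),\qquad\chi:=C_0(q-1),\qquad\alpha:=(1-\epsilon)(q-1).
\]
Expanding to first order in $q-1$, we see that $q\in(1,q_0\wedge2)$ can be chosen so that
\begin{equation}\label{choice}
\alpha<1-2d,\qquad\varrho^qM(d+\alpha/2)<1,\qquad(\varrho+\chi)^q\le\lambda_0 .
\end{equation}
Let $\omega_{j,k}:=1-\min_{|i|<\ell}c_{j+i,k-i}/c_{j,k}$, with $\omega_{j,k}:=1$ if $c_{j,k}=0$. Then $0\le\omega_{j,k}\le1$, and $\omega_{j,k}\to0$ as $\min(j,k)\to\infty$. For $1\le L\le2n$ write $G_v=G_v(f)$ and
\[
Q_L(v):=n^{-2H}\,\E_{[v+L,\infty)}G_v^2,\qquad
\Lambda_L:=\prod_{i:\ s_i\ge u+L}(\varrho+\chi\omega_{j_i,k_i}).
\]

\emph{Step 1.} We prove that
\begin{equation}\label{step1}
\|Q_L(v)\|_q\le\int_{u=v}\Lambda_L\,d\nu_n .
\end{equation}
Divide $[v+L,\infty)$ into consecutive blocks $b$ of $\ell$ points, and let $\xi_b$ be the normalized sum of the innovations in $b$. Only finitely many blocks occur in $G_v$. On multilinear polynomials define two operators. The operator $T_b$ multiplies by $\varrho$ every monomial that contains a variable from $b$, and fixes the other monomials. The operator $P_b$ is the orthogonal projection whose kernel consists of the polynomials $Y+\xi_bY'$, where $Y,Y'$ contain no variable from $b$.

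Regard $G_v$ as a polynomial in $\zeta_s$, $s\ge v+L$, with values in the $L^2$ space of the remaining variables. The square of its $L^{2q}$ norm is $n^{2H}\|Q_L(v)\|_q$. The right side in Lemma \ref{hyper} is the quadratic form of $T_b+\chi P_b$. Apply that lemma to one block, conditionally on the others. The resulting bound is the squared norm of a polynomial in the other blocks with values in a larger Hilbert space, so the lemma can be applied again. After all blocks have been used,
\begin{equation}\label{tensor}
n^{2H}\|Q_L(v)\|_q\le\E\Big[G_v\prod_b(T_b+\chi P_b)G_v\Big]
=\sum_\BB\chi^{|\BB|}\Big\|\prod_{b\notin\BB}T_b^{1/2}\prod_{b\in\BB}P_b\,G_v\Big\|_2^2,
\end{equation}
where $\BB$ runs over sets of blocks.

Fix $\BB$ and expand $G_v$ as a sum over paths. Paths that have no $s_i$ in some block of $\BB$ are annihilated. For every step with $s_i\in b\in\BB$, write
\[
c_{j_i,k_i}=c'+c'',\qquad c':=\min_{s\in b}c_{t_{i-1}-s,\,s-t_i},\qquad 0\le c''\le\omega_{j_i,k_i}c_{j_i,k_i}.
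\]
If $c'\ne0$, the whole block lies strictly between $t_i$ and $t_{i-1}$, so it contains no other point of $\bs$. Summing over $s_i\in b$ then produces a factor $\xi_b$, and $P_b$ annihilates the result. Thus in (\ref{tensor}) we may keep only the paths whose $\bs$ meets every block of $\BB$, and replace $c_{j_i,k_i}$ by $c''$ at all steps in these blocks. After this we drop the projections, which can only increase the norm.

For a block $b$ met by $\bs$, let $\omega_b$ be the value of $\omega_{j_i,k_i}$ at the first step with $s_i\in b$. By orthonormality of the monomials, the term of (\ref{tensor}) indexed by $\BB$ is at most
\[
n^{2H}\int_{u=v}\1(\bs\text{ meets every }b\in\BB)\prod_{b\in\BB}\chi\omega_b
\prod_{b\notin\BB,\ b\text{ met by }\bs}\varrho\ \,d\nu_n .
\]
The sum of the integrands over $\BB$ is $\prod_{b\text{ met by }\bs}(\varrho+\chi\omega_b)\le\Lambda_L$. This proves (\ref{step1}).

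\emph{Step 2.} If exactly $m\ge1$ points of $\bs$ lie in $[u+L,\infty)$, they are $s_1,\dots,s_m$, and $t_{m-1}-u>L$. Therefore
\[
\Lambda_L^q\le1+\sum_{m=1}^{|\bs|}\Big(\frac{t_{m-1}-u}L\Big)^\alpha\prod_{i=1}^m(\varrho+\chi\omega_{j_i,k_i})^q .
\]
By (\ref{choice}), Lemma \ref{paths}(ii) applies with $\lambda_{j,k}=(\varrho+\chi\omega_{j,k})^q$. It gives $\int\Lambda_L^q\,d\nu_n\le C(n/L)^\alpha$. Now (\ref{step1}), H\"older's inequality and Lemma \ref{paths}(i) yield
\begin{equation}\label{step2}
L^{q-1}\sum_v\|Q_L(v)\|_q^q\le C(L/n)^{q-1}\int\Lambda_L^q\,d\nu_n\le C(L/n)^{\eta_1},
\qquad\eta_1:=q-1-\alpha>0 .
\end{equation}

\emph{Step 3.} Let $L_1\in[L_0,2L_0)$ be a power of two. Since $Q_1(v)=n^{-2H}G_v^2$,
\[
n^{-2H}G_v^2=Q_{L_1}(v)+\sum_{L=1,2,4,\dots,L_1/2}\big(Q_L(v)-Q_{2L}(v)\big).
\]
When $v$ runs through one residue class modulo $L$, the variables $Q_L(v)-Q_{2L}(v)$ are backward martingale differences. We use the inequality $\E|\sum Y_i|^q\le2\sum\E|Y_i|^q$, valid for martingale differences and $1\le q\le2$ \cite{BE}, and then add up the $L$ classes. This gives
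\[
\E\Big|\sum_{v\in J}\big(Q_L(v)-Q_{2L}(v)\big)\Big|^q\le CL^{q-1}\sum_{v\in J}\|Q_L(v)\|_q^q .
\]
By H\"older's inequality, the same bound with $L=L_1$ holds for $\sum_{v\in J}Q_{L_1}(v)$. Sum over $J$, apply (\ref{step2}), and use Minkowski's inequality over the dyadic values of $L$.
\end{proof}

\section{Convergence of partial sums}

We first construct the conditional variance of the limit. Put
\[
\langle\phi,\psi\rangle:=\iint\phi(x)\psi(y)|x-y|^{2d-1}dx\,dy,\qquad
\|\phi\|_\HH^2:=\langle|\phi|,|\phi|\rangle,
\]
and let $\HH$ be the space of measurable functions on $\R$ with $\|\phi\|_\HH<\infty$. This is a norm, because the kernel is positive and positive definite. A \emph{step function} is a finite linear combination of indicators of bounded intervals. By dominated convergence, step functions are dense in $\HH$. Define
\[
\DD_s\phi(y):=\int\phi(x)\,a(x-s,s-y)\,dx,\qquad
\phi_\bs:=\DD_{s_m}\cdots\DD_{s_1}\phi,\quad\bs\in\R^m .
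\]
Since $M(d)=1$, the analogue of (\ref{iso}) gives $\int_{\R^m}\|\,|\phi|_\bs\|_\HH^2\,d\bs=\|\phi\|_\HH^2$.

We discretize functions by $\phi_n(t):=n\int_{(t-1)/n}^{t/n}\phi(x)\,dx$, and intervals $I=(x,y]$ by $I_n:=(nx,ny]\cap\Z$. If $f$ is a step function, a translate of $|f_n|$ is bounded by $C\1_{[1,Cn]}$. The results of Sec.~4 therefore apply to $f_n$, with constants depending on $f$.

\begin{lemma}\label{cont}
(i) For $\phi\in\HH$ the series $X(\phi_n)$ converges in mean square. Moreover, $n^{-2H}\E X(\phi_n)^2$ is at most $C\|\phi\|_\HH^2$ and converges to $\kappa\langle\phi,\phi\rangle$.

\noindent (ii) For a step function $f$ put $f^{(n)}_\bs(y):=n^{m/2}(f_n)_{\lceil n\bs\rceil}(\lceil ny\rceil)$, $\bs\in\R^m$. Then
\[
\int_{\R^m}\|f^{(n)}_\bs-f_\bs\|_\HH^2\,d\bs\to0 .
\]

\noindent (iii) For a bounded interval $I$ and a step function $\phi$, the limit
\[
\Gamma_I(\phi):=\lim_{m\to\infty}\int_{I^m}\langle\phi_\bs,\phi_\bs\rangle\,d\bs
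\]
exists. It extends to a continuous nonnegative quadratic form on $\HH$, and
\[
|\phi|_{n,I}^2:=n^{-2H}\|\E_{I_n}X(\phi_n)\|_2^2\to\kappa\,\Gamma_I(\phi),\qquad\phi\in\HH .
\]
\end{lemma}

\begin{proof}
(i) By Theorem \ref{cov}, the kernel $n^{1-2d}\gamma(\lceil nx\rceil-\lceil ny\rceil)$ is at most $C|x-y|^{2d-1}$ and converges to $\kappa|x-y|^{2d-1}$. Apply dominated convergence.

(ii) The case $m=0$ is clear. For $m\ge1$, the function $f^{(n)}_\bs$ is obtained from the integral defining $f_\bs$ by replacing each factor $a(x-s,s-y)$ with
\[
n^{3/2}c_{\lceil nx\rceil-\lceil ns\rceil,\ \lceil ns\rceil-\lceil ny\rceil}.
\]
By (\ref{A}), this factor is at most $Ca(x-s,s-y)$ and converges to $a(x-s,s-y)$ a.e. Hence $|f^{(n)}_\bs|\le C^m|f|_\bs$, and two applications of dominated convergence give the result.

(iii) Let $\phi$ be a step function. Both $|\phi|_{n,I}^2$ and $n^{-2H}\sum_{\bs\in I_n^m}\E X((\phi_n)_\bs)^2$ are sums of the terms $n^{-2H}(\phi_n)_\bs(u)^2$. In the first sum, $u$ and all points of $\bs$ lie in $I_n$. In the second, $|\bs|\ge m$ and $s_1,\dots,s_m\in I_n$. A term that occurs in only one of them has either $|\bs|<m$ or $u<\min I_n\le s_m$. By Lemma \ref{paths} and parts (i) and (ii),
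\[
\limsup_{n\to\infty}\Big|\,|\phi|_{n,I}^2-\kappa\int_{I^m}\langle\phi_\bs,\phi_\bs\rangle\,d\bs\Big|\le C\rho^m .
\]
So both limits exist and agree. The extension to $\HH$ follows from $|\phi|_{n,I}\le C\|\phi\|_\HH$.
\end{proof}

Let $B$ be a two-sided Brownian motion, and write $B(g):=\int g\,dB$. For a step function $f$ and $I=(x,y]$, consider the series of multiple Wiener--It\^o integrals
\begin{equation}\label{F}
F_I(f):=f+\sum_{m\ge1}\int_{s_1>\dots>s_m>y}f_\bs\,dB(s_1)\cdots dB(s_m),
\end{equation}
with values in the Hilbert space generated by $(\HH,\Gamma_I)$. Define
\begin{equation}\label{V}
V(f):=\lim_{\epsilon\to0}\ \sum_{I=(i\epsilon,(i+1)\epsilon],\ i\in\Z}\Gamma_I\big(F_I(f)\big).
\end{equation}
These formulas involve only $a$ and $B$.

By Donsker's theorem and the Skorohod representation, we may let the innovations depend on $n$ in such a way that
\[
B_n(g):=n^{-1/2}\sum_ug_n(u)\zeta_u\to B(g)\quad\text{a.s.}
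\]
for all step functions $g$. We use this coupling from now on.

\begin{proposition}\label{var}
The series (\ref{F}) converges in mean square, the limit (\ref{V}) exists in $L^1$, and
\[
V_n:=n^{-2H}\sum_uG_u(f_n)^2\to\kappa V(f)\quad\text{in }L^1 .
\]
In particular, $V$ is a nonnegative random quadratic form with $\E V(f)=\langle f,f\rangle$.
\end{proposition}

\begin{proof}
For $I=(x,y]$, let $V_{n,I}$ be the part of $V_n$ with $u\in I_n$, and let $Q_{n,I}:=\E_{(ny,\infty)}V_{n,I}$. Split each $\bs$ in (\ref{G}) into its points to the right of $ny$ and its points in $I_n$. By orthonormality,
\[
Q_{n,I}=\Big|\sum_{m\ge0}\ \sum_{s_1>\dots>s_m>ny}n^{-m/2}\zeta^\bs f^{(n)}_{\bs/n}\Big|_{n,I}^2,
\]
where the seminorm is evaluated with the factors $\zeta^\bs$ held fixed. We show that
\begin{equation}\label{Qconv}
Q_{n,I}\to\kappa\,\Gamma_I(F_I(f))\quad\text{in }L^1 .
\end{equation}

By Lemma \ref{paths}(iii), the part of the sum with $m\ge m_0$ has mean square seminorm at most $C\rho^{m_0}$, uniformly in $n$. By Lemma \ref{cont} and Fatou's lemma, the same bound holds in (\ref{F}). So (\ref{F}) converges, and it is enough to treat finitely many $m$.

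For each $m$, approximate $f_\bs\1(s_m>y)$ in $L^2(d\bs;\HH)$ by a finite sum $\sum_r\1_{\Delta_r}(\bs)\phi_r$. Here the $\phi_r$ are step functions, and each $\Delta_r$ is a product of disjoint ordered intervals to the right of $y$. By orthonormality, Lemma \ref{cont}(ii) and the bound $|\cdot|_{n,I}\le C\|\cdot\|_\HH$, this changes both $Q_{n,I}^{1/2}$, for large $n$, and $\Gamma_I(F_I(f))^{1/2}$ by arbitrarily little in $L^2$. After the replacement, $Q_{n,I}$ is a quadratic form in finitely many products of disjoint increments of $B_n$. These products converge a.s.\ and have convergent second moments, so they converge in $L^2$. The coefficients of the form converge by Lemma \ref{cont}(iii). This proves (\ref{Qconv}).

Let $V^\epsilon$ be the sum in (\ref{V}). By Lemma \ref{paths}(iii), for large $T$ the intervals to the left of $-T$ contribute at most $CT^{-\alpha}$ to $\E\sum_IQ_{n,I}$. Hence $\sum_IQ_{n,I}\to\kappa V^\epsilon$ in $L^1$. The variables $V_{n,I}-Q_{n,I}$ are backward martingale differences. By the inequality of \cite{BE} and Proposition \ref{spread}, for small $\epsilon$ and large $n$,
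\[
\E\Big|V_n-\sum_IQ_{n,I}\Big|^q\le C\sum_I\E V_{n,I}^q\le C\epsilon^{\eta_1}.
\]
Thus $\limsup_n\|V_n-\kappa V^\epsilon\|_1\le C\epsilon^{\eta_1/q}$. It follows that $V^\epsilon$ is Cauchy in $L^1$ and that $V_n\to\kappa V(f)$. The mean is given by Lemma \ref{cont}(i).
\end{proof}

\begin{definition}
Let $\{Z(f)\}$ be the random linear functional on step functions which, conditionally on $B$, is centered Gaussian with variance $V(f)$. For $\tau\ge0$ put $Z(\tau):=Z(\1_{(0,\tau]})$.
\end{definition}

The law of $(B,Z)$ depends only on the function $a$. We can now state the main result.

\begin{theorem}\label{main}
Assume (\ref{A}), (\ref{S}), (\ref{ent}) and (\ref{mom}). Then
\[
\Big(n^{-1/2}\sum_{t=1}^{[n\tau]}\zeta_t,\ \ n^{-H}\sum_{t=1}^{[n\tau]}X_t\Big)
\ \longrightarrow_{D[0,1]}\ \big(B(\tau),\ \sqrt\kappa\,Z(\tau)\big),
\]
where the arrow denotes weak convergence in the Skorohod space. Also, $(B_n(g),n^{-H}X(f_n))$ converges in law to $(B(g),\sqrt\kappa Z(f))$, jointly for any finitely many step functions $f,g$.
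\end{theorem}

\begin{proof}
Fix step functions $f,g$ and write $G_u=G_u(f_n)$, $V=\kappa V(f)$. Proposition \ref{spread} with $L_0=1$ gives
\begin{equation}\label{max}
n^{-H}\max_u|G_u|\to0\quad\text{in probability}.
\end{equation}
Next we show that the two martingales are asymptotically orthogonal:
\begin{equation}\label{cross}
n^{-H-1/2}\sup_v\Big|\sum_{u\ge v}g_n(u)G_u\Big|\to0\quad\text{in probability}.
\end{equation}
Take $\theta$ with $M(\theta)<1$. On the support of $g_n$ we have $1\le Cn^{1-2\theta}w_\theta(u-u')$. By (\ref{iso}) and Lemma \ref{lyap}, for every $v$,
\[
\E\Big(\sum_{u\ge v}g_n(u)G_u\Big)^2=\sum_\bs\Big(\sum_{u\ge v}g_n(u)(f_n)_\bs(u)\Big)^2
\le Cn^{1-2\theta}\sum_{m\ge0}[\,|f_n|,|f_n|\,]_{K^mw_\theta}\le Cn^2 .
\]
Since $H>1/2$, this proves (\ref{cross}) for $v$ restricted to a grid of mesh $\epsilon n$. Between grid points the normalized sum changes by at most $C(\epsilon V_n)^{1/2}$, by the Cauchy--Schwarz inequality. So (\ref{cross}) holds.

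Fix $R>0$ and put
\[
G_u^R:=G_u\1\Big(n^{-2H}\sum_{v\ge u}G_v^2\le R\Big),\qquad
N_n^R:=n^{-H}\sum_u\zeta_uG_u^R,
\]
and $y_u:=n^{-H}G_u^R+n^{-1/2}g_n(u)$. Each $y_u$ depends only on $\zeta_s$, $s>u$, and $\sum_uy_u^2$ is bounded by a constant. By (\ref{max}), (\ref{cross}) and Proposition \ref{var},
\[
\max_u|y_u|\to0,\qquad\sum_uy_u^2\to V\wedge R+\int g^2\qquad\text{in probability}.
\]
The function $r(y):=\E e^{iy\zeta_0+y^2/2}-1$ is continuous and is $o(y^2)$ at zero. Conditioning successively from right to left, we obtain
\[
\Big|\E\exp\Big(i\sum_u\zeta_uy_u+\frac12\sum_uy_u^2\Big)-1\Big|\le C\,\E\sum_u|r(y_u)|\to0 .
\]
Since $\sum_u\zeta_uy_u=N_n^R+B_n(g)$, this says that
\[
\E\big[e^{iN_n^R+(V\wedge R)/2}\,\Psi\big]\to\E\Psi\qquad\text{for }\Psi=e^{iB(g)}.
\]
These variables span a dense subspace of $L^1(\sigma(B))$, and the first factor is bounded. So the convergence holds for all $\Psi\in L^1(\sigma(B))$. As $V$ is a function of $B$, we may replace $\Psi$ by $\Psi e^{-(V\wedge R)/2}$. Finally, $N_n^R=n^{-H}X(f_n)$ outside the event $\{V_n>R\}$, which has probability at most $C/R$. Letting $R\to\infty$ gives, for bounded $\Psi$,
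\[
\E\big[\exp(in^{-H}X(f_n))\,\Psi\big]\to\E\big[e^{-\kappa V(f)/2}\,\Psi\big].
\]
By linearity in $f$ and $g$, this is the convergence of finite-dimensional distributions. Since $\E S_k^2\le Ck^{2H}$ with $2H>1$, the Kolmogorov criterion gives tightness and continuity of the limit.
\end{proof}

\section{Properties of the limit}

By $\E Z(f)^2=\langle f,f\rangle$, the functional $Z$ extends to all of $\HH$.

\begin{theorem}\label{prop}
Under the assumptions of Theorem \ref{main}, the following hold.

\noindent (i) The process $Z(\tau)$ is continuous and $H$-self-similar, its increments are stationary and mixing, and $\E Z(\tau)^2=\tau^{2H}/(d(1+2d))$.

\noindent (ii) For every step function $f$ we have $\E[Z(f)\,|\,B]=0$ and
\begin{equation}\label{sde}
Z(f)=\int_\R Z(\DD_sf)\,dB(s),
\end{equation}
where the It\^o integral is taken in the filtration of the increments of $(B,Z)$.

\noindent (iii) $\E|Z(1)|^p=\infty$ for all large $p$. Hence $Z(1)$ does not belong to a finite sum of Wiener chaoses of any Gaussian noise.
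\end{theorem}

\begin{proof}
(i) Continuity, self-similarity and stationarity of increments follow from Theorem \ref{main}, and the variance from Proposition \ref{var}. By Lemma \ref{paths}(iii), for large $T$,
\[
n^{-H}\|X(f_n)-\E_{[-Tn,Tn]}X(f_n)\|_2\le CT^{-\alpha/2}.
\]
Such approximations of $X(f_n)$ and of a translate of $X(g_n)$ by more than $3Tn$ are independent. Hence
\[
\E e^{iZ(f)+iZ(g(\cdot-x))}\to\E e^{iZ(f)}\,\E e^{iZ(g)},\qquad x\to\infty,
\]
for all step functions $f,g$. This is mixing.

(ii) The first statement holds by the definition of $Z$. The increments of $B$ after any time are independent of the earlier increments of $(B,Z)$, because the same is true before the limit. By (\ref{eq}),
\[
X(f_n)=\sum_s\zeta_sf_n(s)+\sum_s\zeta_sX(D_sf_n),
\]
and the first sum is $O(n^{1/2})$ in $L^2$. Approximate $\DD_sf$ in $L^2(ds;\HH)$, within $\epsilon$, by a finite sum $\sum_r\1_{\Delta_r}(s)\phi_r$, where the step function $\phi_r$ is supported to the left of the interval $\Delta_r$. By Lemma \ref{cont},
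\[
\limsup_{n\to\infty}n^{-H}\Big\|X(f_n)-\sum_rB_n(\1_{\Delta_r})X((\phi_r)_n)\Big\|_2\le C\epsilon .
\]
Theorem \ref{main} and Fatou's lemma give $\|Z(f)-\sum_rB(\1_{\Delta_r})Z(\phi_r)\|_2\le C\epsilon$. Letting $\epsilon\to0$ proves (\ref{sde}).

(iii) Let $f=\1_{(0,1]}$, $I=(0,4^{-m}]$ and $p\ge2$. We have $\E_{(n4^{-m},\infty)}V_n\ge Q_{n,I}$. Test this against bounded continuous nonnegative functions of finitely many increments of $B_n$ to the right of $I$, and use Proposition \ref{var} and (\ref{Qconv}). It follows that the conditional expectation of $V(f)$ given the increments of $B$ to the right of $I$ is at least $\Gamma_I(F_I(f))$. By the Jensen and Cauchy--Schwarz inequalities,
\begin{equation}\label{low}
\|Z(1)\|_p\ge\|V(f)^{1/2}\|_p\ge\frac{\|\Gamma_I(F_I(f),\1_I)\|_p}{\Gamma_I(\1_I)^{1/2}},
\end{equation}
where $\Gamma_I(\cdot,\cdot)$ is the bilinear form of $\Gamma_I$.

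Lemma \ref{cont}(iii) shows that this form is nonnegative on nonnegative functions, and that $\Gamma_I(\1_I)=c_1|I|^{2H}$ for all intervals $I$. Here $c_1>0$. Indeed, by Lemma \ref{paths}(iii), $\Gamma_{(-T,1]}(\1_{(-T,1]})\ge\Gamma_{(-T,1]}(f)\ge\langle f,f\rangle-CT^{-\alpha}$.

Let $\Delta_i:=(4^{-i},2\cdot4^{-i}]$. If $\phi\ge\1_{(0,4^{1-i}]}$ and $s\in\Delta_i$, then $\DD_s\phi\ge c_22^i\1_{(0,4^{-i}]}$, where $c_2>0$ depends only on $\min a_0$. Hence $f_\bs\ge\1_I\prod_{i=1}^m(c_22^i)$ for $\bs\in\Delta_1\times\dots\times\Delta_m$. Put
\[
g:=\sqrt{p-1}\,\sum_{i=1}^m2^i\1_{\Delta_i},\qquad
\mathcal E:=\exp\Big(B(g)-\frac12\int g^2\Big).
\]
Then $\|\mathcal E\|_{p/(p-1)}=e^{m/2}$. Taking the expectation against $\mathcal E$ replaces each $dB(s)$ in (\ref{F}) by $g(s)\,ds$. All resulting terms are nonnegative, and we keep only the integral over $\Delta_1\times\dots\times\Delta_m$:
\[
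\E\big[\mathcal E\,\Gamma_I(F_I(f),\1_I)\big]\ge\big(c_2\sqrt{p-1}\big)^m\,\Gamma_I(\1_I).
\]
By (\ref{low}) and H\"older's inequality,
\[
\|Z(1)\|_p\ge c_1^{1/2}\big(4^{-H}c_2\sqrt{(p-1)/e}\,\big)^m .
\]
For large $p$ the right side tends to infinity with $m$. Variables in a finite sum of Wiener chaoses have all moments, which gives the last assertion.
\end{proof}

\begin{remark}
Equation (\ref{sde}) is the scaling limit of (\ref{eq}), and the additive noise has disappeared from it. Its solution $Z$ is nonzero, yet orthogonal to every square integrable functional of the driving Brownian motion. The heavy tails in (iii) are present even when the innovations are bounded.
\end{remark}

\section{Examples}

For $\beta,b>0$ consider
\begin{equation}\label{ex}
c_{j,k}=\beta\,(j+bk)^{-3/2},
\end{equation}
and put
\[
\mu(\theta):=\frac{2\pi}{\sin2\pi\theta}+\frac{4\pi(1-4\theta)}{\sin4\pi\theta},\qquad\mu(1/4):=2\pi+4 .
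\]

\begin{proposition}\label{example}
For (\ref{ex}) we have $M(\theta)=\beta^2b^{-1-2\theta}\mu(\theta)$. Equation (\ref{eq}) has a solution if and only if $\min M\le1$.
\end{proposition}

\begin{proof}
Let first $\beta=b=1$. For $y>0$,
\begin{align*}
\KK(1,-y)&=\int_0^\infty\frac{dr}{r^{1/2}(r+1+y)^{3/2}}=\frac2{1+y},\\
\KK(1,y)&=\int_0^\infty\frac{r\,dr}{(r+1)^{3/2}(r+y)^{3/2}}=\frac2{(1+\sqrt y)^2}.
\end{align*}
So $M(\theta)=2\,{\rm B}(2\theta,1-2\theta)+4\,{\rm B}(4\theta,2-4\theta)=\mu(\theta)$, where ${\rm B}$ is the beta function. For general $\beta,b$ the kernel becomes $\beta^2b^{-1}\KK(x,by)$, and the formula follows.

Necessity of $\min M\le1$ is Theorem \ref{cov}(ii). Suppose that $M(\theta)\le1$. Let $U,U',U''$ be independent and uniform on $[0,1]$, and put $w(h):=\E|h+U'-U|^{2\theta-1}$. Since $a$ is strictly decreasing in its second argument,
\[
F(x,x'):=\sum_{k,k'\ge1}a(x,k)a(x',k')w(k-k')<\iint a(x,y)a(x',y')|y-y'|^{2\theta-1}dy\,dy'
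\]
for $x,x'>0$. The function $F$ is a sum of log-convex functions, hence convex on $(0,\infty)^2$. By Jensen's inequality, $F(j,j+h)\le\E F(j+U-U'',\,j+h+U'-U'')$ for $j,j+h\ge1$. Summing over $j$ and integrating out $U''$, we get
\[
Kw(h)<\E\int\KK(h+U'-U,y)\,|y|^{2\theta-1}dy=M(\theta)w(h)\le w(h).
\]
Thus $w\ge\epsilon\delta_0+Kw$ for some $\epsilon>0$. Iterating gives $\gamma\le w/\epsilon$, and Proposition \ref{volt} applies.
\end{proof}

\noindent\emph{1. The basic model.} Let $b=1$, as in (\ref{basic}). The function $\mu$ is log-convex and symmetric about $1/4$, so its minimum is $2\pi+4$. This gives the critical value $\beta_c$ and equation (\ref{dbeta}). As $\beta$ increases from 0 to $\beta_c$, the parameter $d$ increases from 0 to $1/4$, with $d\sim2\beta^2$ for small $\beta$. Condition (\ref{ent}) reads $-\mu'(d)/\mu(d)>4$. The left side decreases in $d$, and
\[
\mu(1/6)=\frac{20\pi}{3\sqrt3},\qquad
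-\frac{\mu'(1/6)}{\mu(1/6)}=\frac{24}5-\frac{2\sqrt3\,\pi}{15}>4.07 .
\]
So under (\ref{mom}), Theorems \ref{main} and \ref{prop} hold whenever $0<\beta^2\le3\sqrt3/(20\pi)$, that is, for $1/2<H\le2/3$.

\medskip

\noindent\emph{2. An arbitrary Hurst exponent.} Given $d\in(0,1/2)$, choose $b$ with $2\log b>4+\mu'(d)/\mu(d)$, and put $\beta^2:=b^{1+2d}/\mu(d)$. Then $M(d)=1$ and $M'(d)<-4$. Hence $d$ is the smaller root and $\min M<1$, and a solution exists by Proposition \ref{example}. Every $H\in(1/2,1)$ therefore occurs in Theorems \ref{main} and \ref{prop}, although the coefficients always have the same degree $-3/2$.

\end{document}
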